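\documentclass[11pt,reqno]{amsart}
\usepackage[margin=2.7cm]{geometry}
\usepackage{amsmath,amssymb,amsthm,mathrsfs,bm}
\usepackage[british]{babel}
\usepackage[T1]{fontenc}
\usepackage{hyperref}
\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\E}{\mathbb E}
\newcommand{\PP}{\mathbb P}
\newcommand{\R}{\mathbb R}
\newcommand{\Sp}{\mathbb S}
\newcommand{\sV}{\mathscr V}
\newcommand{\sZ}{\mathscr Z}
\newcommand{\cL}{\mathcal L}
\newcommand{\cE}{\mathcal E}
\newcommand{\dd}{\mathrm d}
\newcommand{\eps}{\varepsilon}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\newcommand{\sa}{\mathsf a}
\newcommand{\sfb}{\mathsf b}
\newcommand{\V}{\mathsf V}
\DeclareMathOperator{\Scal}{Scal}
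\DeclareMathOperator{\Ric}{Ric}
\DeclareMathOperator{\Rm}{Rm}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\sgn}{sgn}

\begin{document}

\title[The typical Voronoi cell on a Riemannian manifold]{The typical Voronoi cell on a Riemannian manifold:\\ beta' polytopes and rigidity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Kabluchko and Th\"ale showed that the $f$-vector of the typical Voronoi cell of $n+1$ uniform random points on $\Sp^d$ is distributed like the reversed $f$-vector of a beta' polytope. This identity is extended to every closed Riemannian manifold and every smooth positive density. It then holds after a correction by the scalar curvature of a single conformal metric, with an error of the optimal order $n^{-4/d}$. The total variation distance between the two sides of the uncorrected identity is shown to be zero, of exact order $n^{-4/d}$, or of exact order $n^{-2/d}$, and each case is characterised. In particular, the identity is exact if and only if the manifold is a round sphere and the distribution is a M\"obius image of the uniform one. Two-term expansions with explicit constants are given for all expected face numbers.
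\end{abstract}

\maketitle

\section{Introduction}

Let $X_0,\ldots,X_n$ be independent, identically distributed random points in a compact metric space. Assigning every location to the nearest of these points produces the \emph{Voronoi tessellation}, and a uniformly chosen cell of it is called the \emph{typical cell}; see \cite{SW} for the Euclidean theory. For uniform points on the unit sphere $\Sp^d$, Kabluchko and Th\"ale \cite{KT} proved that the typical cell $\sV_{n+1}$ satisfies
\begin{equation}\label{eq:KT}
\big(f_k(\sV_{n+1})\big)_{k=0}^{d-1}\overset{d}{=}\big(f_{d-k-1}(\tilde P^d_{n,d})\big)_{k=0}^{d-1},\qquad n\ge d+1.
\end{equation}
Here $f_k$ counts $k$-dimensional faces, and the \emph{beta' polytope} $\tilde P_{n,d}^d$ is the convex hull of $n$ independent points in $\R^d$ with density proportional to $(1+|z|^2)^{-d}$. From \eqref{eq:KT} they obtained all expected face numbers, extending a formula of Miles \cite{MilesSphere} for $d=2$. A hyperbolic counterpart is due to Godland, Kabluchko and Th\"ale \cite{GKT}.

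These results require constant curvature and constant density. For general manifolds, the closest result we know is that of Calka, Chapron and Enriquez \cite{CCE}. For a homogeneous Poisson process they expand the expected number of \emph{vertices} of a cell to two terms, the second being a multiple of the scalar curvature. They assume that $d+1$ points have at most one small circumscribed ball. An example of Boissonnat, Dyer, Ghosh and Martynchuk \cite{BDGM} shows that this can fail when $d\ge3$.

In this paper we determine what becomes of \eqref{eq:KT} on an arbitrary closed manifold with an arbitrary smooth positive density. Theorem~\ref{thm:main} says that, up to $O(n^{-4/d})$, the whole law of the combinatorial type of the typical cell depends on the manifold and the density through one number, a Yamabe quotient. When this number is positive, the law is that of a beta' polytope with a suitably changed number of points. Theorem~\ref{thm:rigid} gives the exact order of the defect in \eqref{eq:KT} in every case. It shows that the error in Theorem~\ref{thm:main} is optimal, and it turns \eqref{eq:KT} into a characterisation of the round sphere. Explicit expansions of all expected face numbers are derived in Section~\ref{sec:explicit}.

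Several of our ingredients have predecessors. Conformal changes of the metric in random Voronoi and Delaunay tessellations were studied by Benjamini and Schramm \cite{BS} and by Leibon \cite{Leibon}. For the expected hyperbolic volume of random ideal polytopes, a curvature correction caused by a non-uniform density on the sphere, and its link with the sharp Sobolev inequality, appear in the recent preprint \cite{Ideal}. The configuration in Section~\ref{sec:nonconst} is modelled on the simplex with two circumcentres from \cite{BDGM}. In Section~\ref{sec:two} we use that planar Poisson--Voronoi cells with many sides are almost circular. This was found by Hilhorst \cite{Hilhorst} with methods of mathematical physics, and we include a proof of the version we need.

\section{The typical Voronoi cell and its \texorpdfstring{$f$}{f}-vector}

\subsection{The typical Voronoi cell on a manifold}

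Throughout, $(M,g)$ is a smooth, compact, connected Riemannian manifold without boundary, of dimension $d\ge2$ and with distance $\rho$. Further, $\mu=p\vol_g$ is a probability measure with a smooth density $p>0$. Let $X_0,\ldots,X_n$ be independent with law $\mu$, and put
\[
C_i=\{y\in M:\rho(y,X_i)\le\rho(y,X_j)\text{ for all }j\}.
\]
By exchangeability we may take $\sV_{n+1}=C_0$ as the typical cell. It need not be a polytope. As in \cite{BDGM,CCE}, a face is a non-empty intersection of cells. The combinatorial type of $\sV_{n+1}$ is thus the simplicial complex
\[
\Lambda(\sV_{n+1})=\Big\{I\subset\{1,\ldots,n\}:C_0\cap\bigcap_{i\in I}C_i\ne\varnothing\Big\},
\]
and $f_k(\sV_{n+1})$ is the number of its members with $d-k$ elements. On the round sphere these are almost surely the usual face numbers. We use the same notation for the typical Poisson--Voronoi cell $\sZ_d$, which is the cell of the origin with respect to a Poisson process $\Pi$ of unit intensity in $\R^d$.

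A \emph{test function of order $a$} is a real function $\phi$ on isomorphism classes of finite simplicial complexes with $|\phi(\Lambda)|\le(1+N)^a$, where $N$ is the number of vertices of $\Lambda$. Indicator functions and the face numbers are examples. Writing $\partial$ for the boundary complex, we put
\[
\Phi_n^x=\E[\phi(\Lambda(\sV_{n+1}))\mid X_0=x],\quad
\Phi_n=\E\phi(\Lambda(\sV_{n+1})),\quad
\tilde\Phi_n=\E\phi(\partial\tilde P^d_{n,d}),\quad
\Phi_\infty=\E\phi(\Lambda(\sZ_d)).
\]

Call $(M,g,\mu)$ \emph{standard} if $(M,g)$ is a round sphere and $\mu$ is the image of the uniform distribution under a M\"obius transformation. The theorem of Kabluchko and Th\"ale can be put in the following form.

\begin{proposition}\label{prop:standard}
If $(M,g,\mu)$ is standard and $n\ge d+1$, then $\Phi_n^x=\tilde\Phi_n$ for all $x$ and $\phi$.
\end{proposition}

\begin{proof}
Stereographic projection from $x$ maps the caps with $x$ on their boundary onto the half-spaces of $\R^d$. Hence $\Lambda(\sV_{n+1})$ is the boundary complex of the convex hull of the projected points. The uniform distribution projects to the beta' distribution. Every M\"obius transformation is an isometry followed by a M\"obius transformation fixing $x$, and the latter acts on $\R^d$ as a similarity.
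\end{proof}

\subsection{Reduction to beta' polytopes}

Let $\omega$ be the volume of $\Sp^d$ and $\kappa_d$ that of the unit ball in $\R^d$. The conformal metric $\hat g=p^{2/d}g$ has volume measure $\mu$. We compare its scalar curvature with that of the round sphere of unit volume, and define
\[
\Theta(x)=\frac{\Scal_{\hat g}(x)}{d(d-1)\,\omega^{2/d}},\qquad \bar\Theta=\int_M\Theta\,\dd\mu .
\]
In the standard case $\Theta\equiv1$. The cells are always formed with $g$, not with $\hat g$.

\begin{theorem}\label{thm:main}
There is a linear functional $\nu$, depending only on $d$ and bounded on the test functions of each fixed order, such that
\begin{equation}\label{eq:local}
\Phi_n^x=\Phi_\infty+\Theta(x)\,\nu(\phi)\,n^{-2/d}+O(n^{-4/d}),
\end{equation}
uniformly in $x\in M$ and in $\phi$ of fixed order. With the same uniformity,
\begin{equation}\label{eq:global}
\Phi_n=\bar\Theta\,\tilde\Phi_n+(1-\bar\Theta)\,\Phi_\infty+O(n^{-4/d}).
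\end{equation}
If $\bar\Theta>0$ and $m=\lceil\bar\Theta^{-d/2}n\rceil$, then
\begin{equation}\label{eq:TV}
d_{\rm TV}\Big(\big(f_k(\sV_{n+1})\big)_{k=0}^{d-1},\big(f_{d-k-1}(\tilde P^d_{m,d})\big)_{k=0}^{d-1}\Big)=O(n^{-4/d}).
\end{equation}
\end{theorem}

The proof is given in Section~\ref{sec:proof1}.

\subsection{Rigidity}

Let $D_n$ be the total variation distance between the two sides of \eqref{eq:KT}, with the cell now formed on $(M,g,\mu)$. We write $a_n\asymp b_n$ if $a_n/b_n$ lies between two positive constants for all large $n$.

\begin{theorem}\label{thm:rigid}
In every dimension $d\ge2$ the following holds.
\begin{itemize}
\item[(i)] If $(M,g,\mu)$ is standard, then $D_n=0$ for all $n\ge d+1$.
\item[(ii)] If $(M,g,\mu)$ is not standard and $\bar\Theta=1$, then $D_n\asymp n^{-4/d}$.
\item[(iii)] If $\bar\Theta\ne1$, then $D_n\asymp n^{-2/d}$.
\end{itemize}
In particular, \eqref{eq:KT} holds for infinitely many $n$ if and only if $(M,g,\mu)$ is standard.
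\end{theorem}

The proof occupies Section~\ref{sec:proof2}.

\begin{remark}
Case (ii) occurs in every dimension. For example, take $\hat g$ round and $g$ a non-round metric conformal to it. Hence the error terms in Theorem~\ref{thm:main} cannot be improved.
\end{remark}

\section{Explicit formulas and special cases}\label{sec:explicit}

\subsection{Explicit expansion of the expected \texorpdfstring{$f$}{f}-vector}

Put $\gamma_k=\Gamma(\frac{k+1}2)/(\sqrt\pi\,\Gamma(\frac k2))$ and
\[
\mathbb I_m=\frac{d^{m-1}\gamma_{dm}}{m\gamma_d^m},\qquad
\mathbb J_{m,\ell}=\binom m\ell\int_{-\infty}^{\infty}\frac{\gamma_{dm-1}}{(\cosh y)^{dm-1}}\Big(\frac12+{\rm i}\gamma_d\int_0^y(\cosh s)^{d-1}\dd s\Big)^{m-\ell}\dd y .
\]
By \cite[Theorem 1.7]{Kab}, $\mathbb J_{m,\ell}$ is an expected angle sum of a random simplex, so it is positive.

\begin{corollary}\label{cor:mean}
For $\ell\in\{1,\ldots,d\}$,
\[
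\E f_{d-\ell}(\sV_{n+1})=2\sum_{\substack{\ell\le m\le d\\ d-m\text{ even}}}\mathbb I_m\mathbb J_{m,\ell}
\bigg(1-\frac{d(m-1)\Gamma(m+\frac2d)}{2(d+2)\Gamma(m)}\Big(\frac{\omega}{\kappa_dn}\Big)^{2/d}\bar\Theta\bigg)+O(n^{-4/d}).
\]
\end{corollary}

\begin{proof}
Let $v(t)=\gamma_d\int_0^t(\sin s)^{d-1}\dd s$ and define $G(v(t))=\gamma_d(\sin t)^d/(d\,v(t))$ for $0<t<\pi$. Summing over the same $m$ as above, \cite[Theorem 3.1]{KT} states that
\begin{equation}\label{eq:exact}
\begin{split}
\E f_{\ell-1}(\tilde P_{n,d}^d)&=2\sum_m\mathbb J_{m,\ell}\binom nm\gamma_{dm}\int_0^\pi(\sin t)^{dm-1}(1-v(t))^{n-m}\dd t\\
&=2\sum_m\mathbb I_m\mathbb J_{m,\ell}\,\E\, G(V_m)^{m-1},
\end{split}
\end{equation}
where $V_m$ has the ${\rm Beta}(m,n-m+1)$ distribution. The function $G$ is bounded. For small $t$, put $s=\sin^2t$ and $\tau=(\omega v/\kappa_d)^{2/d}$. Then $\tau=sG^{-2/d}$ and $1/G=1+\frac{d}{2(d+2)}s+\frac{3d}{8(d+4)}s^2+O(s^3)$. Inverting the series gives
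\begin{equation}\label{eq:G}
G^{d-1}=1-\frac{d(d-1)}{2(d+2)}\,\tau+\frac{d(d-1)(d-2)(d^2+3d-2)}{8(d+2)^2(d+4)}\,\tau^2+O(\tau^3).
\end{equation}
Since $\E V_m^q=\Gamma(m+q)\Gamma(m)^{-1}n^{-q}(1+O(1/n))$, the claim follows in the standard case. The general case follows from \eqref{eq:local}.
\end{proof}

For $\ell=d$ the two coefficients agree with those found in \cite{CCE} for Poisson input.

If $d\ge3$, then $\bar\Theta$ is the Yamabe quotient of $\hat g$ divided by that of the round sphere. On $\Sp^d$, the sharp Sobolev inequality says that $\bar\Theta\ge1$, with equality only in the standard case; see \cite[Section 3]{LP}. This gives an extremal property of the uniform distribution.

\begin{corollary}
Let $d\ge3$, and let $\mu$ have a smooth positive density on the round sphere $\Sp^d$. Unless $\mu$ is a M\"obius image of the uniform distribution, $\E f_k(\sV_{n+1})<\E f_{d-k-1}(\tilde P_{n,d}^d)$ for all $k\in\{0,\ldots,d-1\}$ and all large $n$.
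\end{corollary}

\subsection{Low-dimensional cases}

For $d=2$ the Gauss--Bonnet theorem gives $\bar\Theta=\chi(M)/2$. Euler's relation suggests that the first correction to the mean number of sides is topological. By \eqref{eq:global}, this is true of the entire distribution.

\begin{corollary}
On a closed surface with any smooth metric and any smooth positive density,
\[
\PP[f_1(\sV_{n+1})\in A]=\frac{\chi(M)}2\,\PP[f_0(\tilde P^2_{n,2})\in A]+\Big(1-\frac{\chi(M)}2\Big)\PP[f_1(\sZ_2)\in A]+O(n^{-2}),
\]
uniformly in $A\subset\mathbb N$.
\end{corollary}

For $d=3$, Corollary~\ref{cor:mean} gives
\[
\E f_0(\sV_{n+1})=\frac{96\pi^2}{35}\Big(1-\frac3{10}\,\Gamma\Big(\frac{11}3\Big)\Big(\frac{3\pi}{2n}\Big)^{2/3}\bar\Theta\Big)+O(n^{-4/3}).
\]
By \eqref{eq:global}, the relations $\E f_1=\frac32\E f_0$ and $\E f_2=\frac12\E f_0+2$ hold with the same error.

\section{Proof of Theorem \ref{thm:main}}\label{sec:proof1}

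We expand separately the effects of the density and of the shape of the geodesic balls. Symmetry leaves three unknown coefficients, which Proposition~\ref{prop:standard} then reduces to one.

\subsection{Preliminaries}

Condition on $X_0=x$ and put $\delta=n^{-1/d}$. Constants may depend on $(M,g,\mu)$ and on the order of $\phi$, but not on $x$, $n$, $\phi$ or the parameters $R,\eta$ below. A quantity is \emph{negligible} if it is $O(n^{-k})$ for every $k$. We write $B_R$ for the closed ball of radius $R$ about $0$ in $\R^d$, and $|A|$ for the volume of a set $A\subset\R^d$.

Multiplying $g$ by a constant changes neither the cells nor $\hat g$, so we assume $p(x)=1$. Take a chart centred at $x$ in which $g(0)$ is Euclidean. Let $e^\psi$ be the Lebesgue density of $\mu$ in this chart, and let $\psi_j$ be the Taylor term of $\psi$ of degree $j$, so that $\psi_0=0$.

For $u\in\Sp^{d-1}$, the function $(\rho(y,ru)^2-\rho(y,0)^2)/r$ is smooth in $(y,r,u)$ for small $y$ and $r$. It equals $r-2\ip yu+O(r^2+|y|^2)$. Its zero $r=T(y,u)$ is therefore smooth and odd in $u$, and for small $r>0$,
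\[
\sgn\big(\rho(y,ru)-\rho(y,0)\big)=\sgn\big(r-T(y,u)\big).
\]
We allow the centre $y$ to be reparametrised by a local diffeomorphism tangent to the identity at $0$. The chart is \emph{admissible} if after this
\[
T(y,u)=2\ip yu+T_3(y,u)+T_4(y,u)+T_5(y,u)+O(|y|^6),
\]
with $T_j$ homogeneous of degree $j$ in $y$. Note that $T_j(-y,-u)=(-1)^{j+1}T_j(y,u)$.

Normal coordinates are admissible. Indeed, there $\rho(y,z)^2=|y-z|^2-\frac13\Rm(y,z,z,y)$ up to terms of order five, where $\Rm(v,u,u,v)$ is the sectional curvature for orthonormal $u,v$. Hence
\begin{equation}\label{eq:T3}
T_3(y,u)=\tfrac23\ip yu\Rm(y,u,u,y).
\end{equation}
All charts used below can be chosen locally smoothly in $x$, which makes our estimates uniform.

Dilate the chart by $1/\delta$. The sample points then have density $e^{\psi(\delta z)}/n$, and $T$ becomes
\[
T^\delta(y,u)=T(\delta y,u)/\delta=:2\ip yu+e^\delta(y,u).
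\]
For a configuration of points $r_iu_i$, with $r_i>0$ and $u_i\in\Sp^{d-1}$, let $R^*$ be the least integer $R\ge1$ with the following property: for every unit vector $v$ there is an $i$ with $r_i\le R$ and $\ip{u_i}v\ge3/4$. Covering $\Sp^{d-1}$ by finitely many small caps shows that $\PP[R^*\ge R]\le Ce^{-cR^d}$. This holds for $\Pi$ and, if $R\le2\log n$, for the dilated sample.

Let $e$ be a smooth function on $B_R\times\Sp^{d-1}$ with $|e|,|\nabla_ye|\le\eta\le1/4$. For $t\in[0,1]$ put
\[
U_t(y,u)=2\ip yu+te(y,u),\qquad Z_t=\{y\in B_R:U_t(y,u_i)\le r_i\text{ for all }i\}.
\]
An index is \emph{active} at $y$ if its inequality is an equality there. Let $\Lambda_t$ be the complex of all sets of indices that are simultaneously active at some point of $Z_t$. Points outside $B_{3R}$ are never active and will be ignored. If $R^*\le R$, then $Z_t$ does not meet $\partial B_R$. A Voronoi cell is connected, since it contains the shortest geodesics from its points to its nucleus. So for the dilated sample, with $R^*=R\le\log n$, $e=e^\delta$ and $n$ large, we have $\Lambda_1=\Lambda(\sV_{n+1})$. The complex $\Lambda_0$ belongs to the Euclidean cell of the origin.

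Finally, for $A\subset B_{3\log n}$, the law of the dilated sample in $A$ has, with respect to that of $\Pi\cap A$, the density
\begin{equation}\label{eq:L}
L=\frac{n!\,e^{|A|}}{(n-N)!\,n^N}\Big(1-\frac1n\int_Ae^{\psi(\delta z)}\dd z\Big)^{n-N}\prod_{i=1}^Ne^{\psi(\delta z_i)}
\end{equation}
at $\{z_1,\ldots,z_N\}$, $N\le n$. Under both laws, configurations with $N>(\log n)^{d+1}$ contribute negligibly to all expectations below.

\subsection{The effect of the density}

Let $z_1,\ldots,z_N$ be the Euclidean neighbours of the origin. Let $F$ be the \emph{flower} of its Euclidean cell, that is, the union of the balls through $0$ centred in the cell. For a function $w$ on $\R^d$ put
\[
S(w)=\sum_{i=1}^Nw(z_i)-\int_Fw(z)\,\dd z.
\]

\begin{lemma}\label{lem:density}
There are bounded numbers $\alpha_n=\alpha+O(1/n)$ and $\beta_n=\beta+O(1/n)$, depending only on $n$, $d$ and $\phi$, such that for the dilated sample
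\[
\E[\phi(\Lambda_0);R^*\le\log n]=\Phi_\infty+\delta^2\big(\alpha_n\Delta\psi(0)+\beta_n|\nabla\psi(0)|^2\big)+\delta^4c_4+O(\delta^5),
\]
with $c_4=O(1)$. If $\psi_1=0$, then, with the expectation taken for $\sZ_d$,
\begin{equation}\label{eq:c4}
c_4=\E\Big[\phi\cdot\Big(\frac12S(\psi_2)^2-\frac12\int_F\psi_2^2+S(\psi_4)\Big)\Big].
\end{equation}
\end{lemma}

\begin{proof}
Up to negligible errors we may work on the event that $F\subset B_{3\log n}$ and $N\le(\log n)^{d+1}$. A set of points is the set of neighbours if and only if all its points are neighbours in the absence of the others, and no other point lies in its flower. Hence the density of the law of the neighbours, relative to their law under $\Pi$, is \eqref{eq:L} with $A=F$.

Write $L=L^0L'$, where $L^0$ is the value of $L$ for $\psi=0$. Then
\[
\log L'=\sum_{i=1}^N\psi(\delta z_i)+(n-N)\log\Big(1-\frac1{n-|F|}\int_F(e^{\psi(\delta z)}-1)\,\dd z\Big).
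\]
Let $Q$ denote a suitable polynomial in $N$ and the diameter of $F$. It has all moments under $\Pi$, and $L^0=1+O(Q/n)$. Taylor expansion in $\delta$, with $n$ held fixed, gives $L'=1+\sum_{j=1}^4\delta^jL_{j,n}+O(\delta^5Q)$. Here $L_{j,n}=L_j+O(Q/n)$, where $L_j$ is the coefficient of $\delta^j$ in $\exp(\sum_i\psi(\delta z_i)-\int_F(e^{\psi(\delta z)}-1)\dd z)$.

The factor $L^0$ corresponds to $n$ uniform points in a ball. These are a random dilate of the $n$ points of $\Pi$ closest to $0$, so $\E[\phi L^0]-\Phi_\infty$ is negligible. Next, $\E[\phi L^0L_{j,n}]$ is an $O(d)$-invariant polynomial in $\psi_1,\ldots,\psi_j$. It is homogeneous of weight $j$ if $\psi_k$ is given weight $k$. The reflection $z\mapsto-z$ shows that it vanishes for odd $j$. For $j=2$ it is a combination of $\Delta\psi(0)$ and $|\nabla\psi(0)|^2$. Finally $c_4=\E[\phi L_4]$, which is \eqref{eq:c4} when $\psi_1=0$.
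\end{proof}

\subsection{The effect of the metric}

In the next lemma the configuration is $\Pi$, and $N$ is its number of points in $B_{3R}$. The weight $W$ is either $1$ or $\sum_{z\in\Pi\cap B_{3R}}\psi_1(z)$.

\begin{lemma}\label{lem:wall}
For every fixed $k$,
\begin{equation}\label{eq:change}
\E[(1+N)^k;R^*=R,\ \Lambda_1\ne\Lambda_0]=O(e^{-R}\eta).
\end{equation}
There is a linear functional $\cL_{R,W}$ with $\cL_{R,W}(e)=O(e^{-R}\sup|e|)$ such that
\begin{equation}\label{eq:wall}
\E\big[(\phi(\Lambda_1)-\phi(\Lambda_0))W;R^*=R\big]=\cL_{R,W}(e)+O(e^{-R}\eta^2).
\end{equation}
It is invariant under the simultaneous action of $O(d)$ on $e$ and $\psi_1$, and it vanishes if $e(y,u)$ is linear in $u$.
\end{lemma}

\begin{proof}
Adding points cannot increase $R^*$. So the Mecke equation gives, for $w\ge0$,
\begin{equation}\label{eq:mecke}
\E\Big[(1+N)^k\sum_{z_1,\ldots,z_j\in\Pi\cap B_{3R}\text{ distinct}}w(z_1,\ldots,z_j);R^*\ge R\Big]\le Ce^{-cR^d}\int_{B_{3R}^j}w .
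\end{equation}
As $d\ge2$, the factor $e^{-cR^d}$ absorbs all powers of $R$. We assume $R^*=R$ and write $r=(r_i)$.

\smallskip
\emph{Step 1: Degeneracies.} Call $y\in Z_t$ \emph{degenerate} if the gradients $\nabla_yU_t(y,u_i)$ of the active indices are linearly dependent. If there is no such point, the complex is locally constant as a function of $(t,r)$. Indeed, its members persist by the implicit function theorem, and no new ones appear by compactness.

At a degenerate point, some set $J$ of at most $d+1$ active indices has dependent gradients. Choose, as a function of the directions alone, a unit vector $\lambda^J$ minimising $|\sum_{i\in J}\lambda_iu_i|$. The minimum is $O(\eta)$, and $|r_i-2\ip y{u_i}|\le\eta$ for $i\in J$. Therefore
\begin{equation}\label{eq:slab}
\Big|\sum_{i\in J}\lambda^J_ir_i\Big|\le CR\eta .
\end{equation}
For any fixed directions this confines $r$ to a slab of width $CR\eta$. With \eqref{eq:mecke} we get \eqref{eq:change}.

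Call the directions \emph{good} if $|\det(u_i)_{i\in I}|>C_0\eta$ for every $d$-set $I$. We take $C_0=C_0(d)$ so large that each map $y\mapsto(U_t(y,u_i))_{i\in I}$ is then an injective immersion of $B_R$. The reciprocal of $|u_1\wedge\cdots\wedge u_{d-1}|$ is integrable over $(\Sp^{d-1})^{d-1}$, because each vector contributes its distance to a subspace of codimension at least two. It follows that the bad $d$-tuples of directions have measure $O(\eta)$. Combining this with \eqref{eq:slab} and \eqref{eq:mecke}, we see that bad directions contribute $O(e^{-R}\eta^2)$ to \eqref{eq:wall}. For good directions, a point of $Z_t$ is degenerate exactly when at least $d+1$ indices are active at it.

\smallskip
\emph{Step 2: Flips.} For an ordered $(d+1)$-set $J$ put $\Psi_J(t,y)=(U_t(y,u_i))_{i\in J}$. Say that $(t,r)$ is a \emph{flip at $(y,J)$} if $y$ is the only degenerate point of $Z_t$, its active set is $J$, and any $d$ of the active gradients are independent. Define $\lambda_i\ne0$ by
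\[
\det\big(a_i,\nabla_yU_t(y,u_i)\big)_{i\in J}=\sum_{i\in J}\lambda_ia_i\qquad\text{for all }a\in\R^J.
\]
Near $(t,r_J)$, the points $(t',\Psi_J(t',y'))$ with $y'$ near $y$ form the zero set of a smooth function $\Omega$. We can choose it so that, at $(t,r_J)$,
\[
\partial_{r_i}\Omega=\lambda_i,\qquad \partial_t\Omega=-\sum_{i\in J}\lambda_ie(y,u_i)=-\det D\Psi_J(t,y).
\]
Let $(t',r')$ be close to $(t,r)$, with $\Omega(t',r'_J)\ne0$. A set $I\subset J$ is active at a point of the cell near $y$ if and only if $\Omega(t',r'_J-s)=0$ for a small vector $s\ge0$ vanishing on $I$. This holds if and only if some $\lambda_i$ with $i\notin I$ has the sign of $\Omega(t',r_J')$. By the argument of Step~1, the complex for $(t',r')$ consists of these sets, together with the sets that are active for $(t,r)$ at a point of the cell other than $y$. So it takes constant values $\Lambda^\pm$ on the two sides $\pm\Omega>0$.

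Put $[\phi]=\phi(\Lambda^-)-\phi(\Lambda^+)$, and put $[\phi]=0$ if $(t,r)$ is not a flip at $(y,J)$. The description above shows that $[\phi]$ is constant along any continuous path of flips at $(y,J)$. At $t=0$ it does not depend on $e$.

\smallskip
\emph{Step 3: An integral formula.} Fix good directions. By Sard's theorem, for almost all $r$ each $r_J$ is a regular value of $\Psi_J$. It then has finitely many preimages $(t,y)$, and we may assume that none has $t\in\{0,1\}$.

For almost all $r$, no time $t$ occurs for two different sets $J,J'$. To see this, take $j\in J'\setminus J$. The other coordinates of $r$ determine finitely many times for $J$. By injectivity, each of these times allows at most one value of $r_j$.

Hence $t\mapsto\phi(\Lambda_t)$ changes only at finitely many flips, and there it jumps by $[\phi]\sgn\det D\Psi_J$. By the Mecke equation and the area formula, the contribution of good directions to \eqref{eq:wall} is
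\begin{equation}\label{eq:area}
\frac1{(d+1)!}\int_0^1\!\int_{B_R}\!\int_{(\Sp^{d-1})^{J}}\det D\Psi_J(t,y)\prod_{i\in J}(r_i)_+^{d-1}\;\E\big[[\phi]W;R^*=R,\text{ good}\big]\,\dd u_J\,\dd y\,\dd t .
\end{equation}
Here the configuration is $\Pi$ together with $d+1$ added points $r_iu_i$, $i\in J$, where $r_i=U_t(y,u_i)$.

Define $\cL_{R,W}(e)$ by evaluating the integrand at $t=0$ and dropping the condition ``good''. Then $e$ enters only through $\det(e(y,u_i),2u_i)_{i\in J}$. So $\cL_{R,W}$ is linear, obeys the stated bound, and vanishes if $e$ is linear in $u$.

\smallskip
\emph{Step 4: Dependence on $t$.} In \eqref{eq:area} the determinant is $O(\eta)$, and it varies with $t$ by $O(\eta^2)$. The product and $W$ vary by $O(R^C\eta)$. The expectation involves only configurations with $R^*(\Pi)\ge R$. It therefore suffices to show that the directions are good and $[\phi]\bm1\{R^*=R\}$ does not depend on $t$, outside a set of $(y,u_J,\Pi)$ of measure $O(e^{-cR^d}\eta)$, weighted as in \eqref{eq:mecke}. We discard three cases.
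\begin{itemize}
\item[(a)] The directions are bad, or $2\ip y{u_i}$ is within $\eta$ of $0$, $R-1$ or $R$ for some $i\in J$.
\item[(b)] Some point $r_ju_j$ of $\Pi$ has $|r_j-2\ip y{u_j}|\le\eta$.
\item[(c)] Some $(d+1)$-set $J'$ containing at least two points of $\Pi$ satisfies \eqref{eq:slab} for some $t$.
\end{itemize}
Cases (a) and (b) have the required measure by \eqref{eq:mecke}. In case (c), inequality \eqref{eq:slab} also holds at $t=0$, with a larger constant. Write $J'=I\cup\{j,j'\}$ with $j,j'$ from $\Pi$, and let $v$ be a unit vector orthogonal to all $u_i$, $i\in I$. The vector $\lambda^{J'}$ is proportional to the vector of signed $d\times d$ minors of the directions, so
\[
\max(|\lambda^{J'}_j|,|\lambda^{J'}_{j'}|)\ge c\,\Big|\bigwedge_{i\in I}u_i\Big|\max(|\ip v{u_j}|,|\ip v{u_{j'}}|).
\]
Integration over $r_j$ and $r_{j'}$ gives $O(R^C\eta)$ times the reciprocal of the right-hand side. This reciprocal is integrable over the directions, so (c) has the required measure too.

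Outside these cases, either some $r_i$ is negative for all $t$ and the integrand vanishes, or all $r_i$ stay positive. In the second situation the events $R^*=R$ and $y\in Z_t$ do not depend on $t$. If both occur, the active set at $y$ is $J$, since (b) was discarded. By injectivity, any other degenerate point would have at most $d-1$ active indices in $J$, which leads to case (c). So we have a path of flips at $(y,J)$, and $[\phi]$ is constant. This proves \eqref{eq:wall}.

Finally, \eqref{eq:wall} identifies $\cL_{R,W}$ as the derivative at $e=0$ of an $O(d)$-invariant quantity, so it is invariant.
\end{proof}

\subsection{Proof of Theorem \ref{thm:main}}

Up to a negligible error,
\[
\Phi_n^x-\E[\phi(\Lambda_0);R^*\le\log n]=\sum_{R\le\log n}\E\big[(\phi(\Lambda_1)-\phi(\Lambda_0))L;R^*=R\big].
\]
On the right the configuration is $\Pi$, $e=e^\delta$, and $L$ is \eqref{eq:L} with $A=B_{3R}$. For $N\le(\log n)^{d+1}$ we have $L=1+\delta W+O(\delta^2(R+N)^C)$ with $W=\sum_i\psi_1(z_i)$, because $1/n\le\delta^2$. Apply Lemma~\ref{lem:wall} with $\eta=C\delta^2R^3$, and write $\cL_W=\sum_{R\ge1}\cL_{R,W}$. The sum becomes
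\[
\delta^2\cL_1(T_3)+\delta^3\big(\cL_1(T_4)+\cL_W(T_3)\big)+O(\delta^4).
\]
Reflection in the origin fixes $T_3$ and changes the signs of $T_4$ and $W$. So both terms of order $\delta^3$ vanish.

For later use, suppose that $\psi_1=0$ and $T_3=0$. Then $W=0$ and we can take $\eta=C\delta^3R^4$. The same argument and Lemma~\ref{lem:density} give
\begin{equation}\label{eq:fourth}
\Phi_n^x=\Phi_\infty+\delta^2\alpha_n\Delta\psi(0)+\delta^4\big(c_4+\cL_1(T_5)\big)+O(\delta^5).
\end{equation}

Now use normal coordinates. By \eqref{eq:T3}, $\cL_1(T_3)$ is an $O(d)$-invariant linear function of the curvature tensor, hence a multiple of $\Scal_g(x)$. Moreover, $\psi(z)=\log p(z)-\frac16\Ric(z,z)+O(|z|^3)$. Put $q=\frac1d\log p$ and undo the normalisation $p(x)=1$. Together with Lemma~\ref{lem:density} we obtain
\[
\Phi_n^x=\Phi_\infty+\delta^2\,l(j)+O(\delta^4),\qquad j=(j_1,j_2,j_3)=p^{-2/d}\big(\Scal_g,\Delta_gq,|\nabla q|_g^2\big)(x),
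\]
where $l$ is a linear form with bounded coefficients depending only on $d$ and $\phi$. The conformal change formula for scalar curvature reads
\[
\Scal_{\hat g}(x)=j_1-2(d-1)j_2-(d-1)(d-2)j_3,
\]
so $\Theta(x)$ is a linear form in $j$ as well.

On the unit sphere, the standard densities are $p(x)=\omega^{-1}(\sqrt{1+|b|^2}+\ip bx)^{-d}$ with $b\in\R^{d+1}$. They have $\Theta=1$ and
\[
j_1=d(d-1)\omega^{2/d}\big(\sqrt{1+|b|^2}+\ip bx\big)^2,\qquad j_3=\omega^{2/d}\big(|b|^2-\ip bx^2\big).
\]
Every pair of positive numbers occurs as $(j_1,j_3)$, so these vectors $j$ affinely span the plane $\{\Theta=1\}$. By Proposition~\ref{prop:standard}, $l$ takes the same value $\nu(\phi)$ at all of them. Hence $l(j)=\Theta(x)\nu(\phi)$ for all $j$, and \eqref{eq:local} is proved.

In particular, $\tilde\Phi_n=\Phi_\infty+\nu(\phi)n^{-2/d}+O(n^{-4/d})$. Integrating \eqref{eq:local} over $x$ now gives \eqref{eq:global}. It also gives \eqref{eq:TV}, because $m^{-2/d}=\bar\Theta n^{-2/d}+O(n^{-4/d})$. \qed

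\section{Proof of Theorem \ref{thm:rigid}}\label{sec:proof2}

Part (i) is Proposition~\ref{prop:standard}. Put $\eps_n=n^{-4/d}$ in case (ii) and $\eps_n=n^{-2/d}$ in case (iii), and let $\pi_n$ be the difference of the laws of the two sides of \eqref{eq:KT}. By the uniformity in Theorem~\ref{thm:main}, $\int\phi^2\,\dd|\pi_n|=O(\eps_n)$ for every test function $\phi$ of the $f$-vector. With $\phi=1$ this gives the upper bounds. By the Cauchy--Schwarz inequality, the lower bounds follow once we find one such $\phi$ with
\begin{equation}\label{eq:goal}
|\Phi_n-\tilde\Phi_n|\ge c\,\eps_n\qquad\text{for all large }n.
\end{equation}
In case (iii), Corollary~\ref{cor:mean} shows that $\phi=f_0$ works. The rest of this section treats case (ii).

\subsection{Non-constant curvature in dimension \texorpdfstring{$d\ge3$}{at least three}}\label{sec:nonconst}

A simplicial $d$-polytope with $d+2$ vertices has $(j+1)(d-j+1)\ge2d$ facets, for some $1\le j\le d/2$; see \cite[Section 6.1]{Gr}. Since $2d>d+2$, the next lemma gives \eqref{eq:goal} in this situation.

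\begin{lemma}
If $d\ge3$ and $g$ does not have constant sectional curvature, then for large $n$,
\[
\PP[f_{d-1}(\sV_{n+1})=d+2,\ f_0(\sV_{n+1})\le d+2]\ge c\,\delta^4.
\]
\end{lemma}

\begin{proof}
By Schur's lemma there are a point $x$ and a unit vector $v$ at $x$ such that $K(u)=\Rm(v,u,u,v)$ is not constant on the unit sphere of $v^\perp$. Choose a basis of unit vectors $u_1,\ldots,u_{d-1}$ of $v^\perp$, and a unit vector $u_*=\sum_ia_iu_i$ with all $a_i>0$, such that $K(u_1)<K(u_*)<K(u_2)$. Then choose $r_1,\ldots,r_{d-1}>0$, with $r_2$ large, so that
\[
A:=\sum_ia_ir_i\big(K(u_*)-K(u_i)\big)<0.
\]
To the points $r_iu_i$ add the two points $z_\pm=\pm v-\sum_iu_i$. The Euclidean cell of the origin for these $d+1$ points is a simplex. The indices $1,\ldots,d-1$ are active on an edge parallel to $v$, which joins the facets belonging to $z_+$ and $z_-$.

Work in dilated normal coordinates. Let $x$ and the $d+1$ points vary in small fixed neighbourhoods, with $v$ always denoting the direction of that edge. For small $\delta$, their Riemannian cell $Z$ has the same complex as the simplex. The corresponding edge of $Z$ is a curve $y(s)=y_0+sv+O(\delta^2)$, where $s=\ip{y(s)}v$ and $2\ip{y_0}{u_i}=r_i$.

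Consider unit vectors $u=\sum_ia_i'u_i+\delta^2bv$, with $a'$ close to $a$ and $b$ bounded. Since $T^\delta(y(s),u_i)=r_i$, formula \eqref{eq:T3} gives
\[
T^\delta(y(s),u)=\sum_ia_i'r_i+\delta^2\big(2bs+q(s)\big)+O(\delta^3).
\]
Here $q$ is a quadratic polynomial with leading coefficient close to $A/3$, and it depends on $u$ only through the direction of $\sum_ia_i'u_i$. For $b$ in an interval of length bounded below, $2bs+q(s)$ has its maximum in the middle third of the edge. Then $\max_ZT^\delta(\cdot,u)$ exceeds the values at both ends of the edge by $c\delta^2$.

On each of the two facets of $Z$ belonging to $z_\pm$, the function $T^\delta(\cdot,u)$ is largest at the end of the edge. Indeed, in the coordinates $T^\delta(y,u_i)\le r_i$ on such a facet, its partial derivatives are $a_i'+O(\delta^2)>0$.

We have found a set of points $ru$ of volume at least $c\delta^4$ whose inequality is violated somewhere in $Z$ but is strict on both of these facets. Adding such a point creates a new neighbour and keeps all $d+1$ vertices of $Z$. A new $d$-set of the complex cannot contain $z_+$ or $z_-$, so there is at most one. By \eqref{eq:L}, with probability at least $c\delta^4$ the dilated sample in a large fixed ball consists of exactly $d+2$ points of this kind.
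\end{proof}

\subsection{The term of order \texorpdfstring{$n^{-4/d}$}{four}}

From now on, either $d=2$ or $g$ has constant curvature. We choose conformal charts with $\psi_1=0$.

If $d\ge3$, start with a chart in which $g=(1+K|z|^2/4)^{-2}|\dd z|^2$. Compose it with a M\"obius transformation tangent to the identity so that $\psi_1=0$. Geodesic balls are then Euclidean balls. Parametrising them by their Euclidean centres gives $T(y,u)=2\ip yu$.

If $d=2$, take a complex isothermal coordinate, $g=\sigma^{-2}|\dd z|^2$, and put $P=\sigma_{zz}/\sigma$. A change of coordinate $z+a_2z^2+a_3z^3$ achieves $\psi_1=0$ through $a_2$, and then $P(0)=0$ through $a_3$. The Gaussian curvature is $K=4(\sigma\sigma_{z\bar z}-\sigma_z\sigma_{\bar z})$, whence
\begin{equation}\label{eq:PK}
4P_{\bar z}=\sigma^{-2}K_z.
\end{equation}

In both cases let $H=H(x)$ be the Hessian of $\psi$ at $0$, and $H^\circ$ its trace-free part. Since $\hat g=e^{2\psi/d}|\dd z|^2$, the conformal change formulas give, at $x$,
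\begin{equation}\label{eq:conf}
\begin{gathered}
\tr H=-\tfrac12d^2\omega^{2/d}\Theta,\qquad \Ric^\circ_{\hat g}=-\tfrac{d-2}dH^\circ,\\
\Delta_{\hat g}\Scal_{\hat g}=-\tfrac{2(d-1)}d\big(\Delta^2\psi(0)-\tfrac2d(\tr H)^2+\tfrac{d-2}d|H|^2\big).
\end{gathered}
\end{equation}

\begin{lemma}\label{lem:second}
There are numbers $\sa$ and $\sfb$, depending only on $d$ and $\phi$, such that
\[
\Phi_n=\Phi_\infty+\delta^2\alpha_n\int_M\tr H\,\dd\mu+\delta^4\int_M\big(\sa(\tr H)^2+\sfb|H^\circ|^2\big)\dd\mu+O(\delta^5),
\]
whatever the value of $\bar\Theta$. For $d=2$, with expectations taken for $\sZ_2$,
\begin{equation}\label{eq:ab}
\begin{split}
32\,\sa&=\E\Big[\phi\cdot\Big(S(|z|^2)^2-\int_F|z|^4+\frac12S(|z|^4)\Big)\Big],\\
16\,\sfb&=\E\Big[\phi\cdot\Big(S(\re z^2)^2-\int_F(\re z^2)^2\Big)\Big].
\end{split}
\end{equation}
\end{lemma}

\begin{proof}
By rotational invariance, \eqref{eq:c4} is a combination of $(\tr H)^2$, $|H^\circ|^2$ and $\Delta^2\psi(0)$. After integration over $M$, the last term can be eliminated by \eqref{eq:conf}. For $d=2$, the rotational average of $\psi_4$ is $\Delta^2\psi(0)|z|^4/64$, and this leads to \eqref{eq:ab}. In view of \eqref{eq:fourth}, it remains to show for $d=2$ that our chart is admissible, that $T_3=0$, and that $\int_M\cL_1(T_5)\,\dd\mu=0$.

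Put $\zeta=z-y$ and $\sigma^y(z)=\sigma(y)+\ip{\nabla\sigma(y)}\zeta+\sigma_{z\bar z}(y)|\zeta|^2$. Then $\sigma/\sigma^y=1+\re(P(y)\zeta^2)+O(|\zeta|^3)$. Comparing lengths, we see that $\rho(y,z)$ is $1-\frac13\re(P(y)\zeta^2)+O(|\zeta|^3)$ times the distance in the metric $(\sigma^y)^{-2}|\dd z|^2$. This metric has constant curvature $K(y)$. The formula for its chordal distance yields
\[
\frac4{K(y)}\sin^2\frac{\sqrt{K(y)}\,\rho(y,z)}2=\frac{|\zeta|^2+E(y,\zeta)}{\sigma(y)\sigma^y(z)},\qquad E(y,\zeta)=-\tfrac23|\zeta|^2\re(P(y)\zeta^2)+O(|\zeta|^5).
\]
The left side is read as a power series in $K(y)$ and $\rho^2$, so $E$ is smooth. Since $P(0)=0$, the Taylor series of $E$ in $(y,\zeta)$ starts in degree five.

After clearing the denominator, the inequality $\rho(y,z)\le\rho(y,0)$ becomes
\[
A(y)\big(|z|^2-2\ip wz\big)+E(y,z-y)-E(y,-y)\le0,
\]
where $A(y)=1+O(|y|^2)$ and $w=y+|y|^2b+O(|y|^3)$ with $b=\frac12\nabla\sigma(0)$. We use $w$ as the new parameter. Put $\hat E(w,\zeta)=E(w-|\zeta|^2b,\zeta+|\zeta|^2b)$. For $r=2\ip wu$ we have $|ru-w|=|w|$, and so
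\[
T(w,u)=r-\frac{\hat E(w,ru-w)-\hat E(w,-w)}r+O(|w|^6).
\]
Thus the chart is admissible and $T_3=0$. The term $T_5$ comes from the part of $\hat E$ of degree six.

To compute $\cL_1(T_5)$ we may average this part over $O(2)$. All monomials of $\hat E$ have degree at least four in $\zeta$, and those of degree exactly four are the same as for $E$. So the average is
\[
-\tfrac13\re P_{\bar z\bar z}(0)\,|\zeta|^2\re(\bar w^2\zeta^2)+c'|\zeta|^4\ip w\zeta+c''|\zeta|^6 .
\]
The last term contributes nothing to $T_5$. The middle one contributes $-c'|w|^4\ip wu$, which is linear in $u$ and is annihilated by $\cL_1$. Hence $\cL_1(T_5)$ is a universal multiple of $\re P_{\bar z\bar z}(0)$. By \eqref{eq:PK}, together with $\sigma^{-2}=e^\psi/p$ and $\psi_1=0$,
\[
16\re P_{\bar z\bar z}(0)=\dv_{\hat g}(p^{-1}\nabla_{\hat g}K)(x).
\]
The vector field on the right does not change when $g$ is multiplied by a constant. It is therefore globally defined, and its divergence integrates to zero against $\mu$.
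\end{proof}

Let $\bar\Theta=1$. Subtracting the expansion for the uniform distribution on the sphere gives
\[
\Phi_n-\tilde\Phi_n=\delta^4\Big(\sa\operatorname{Var}_\mu(\tr H)+\sfb\int_M|H^\circ|^2\dd\mu\Big)+O(\delta^5).
\]
Suppose that the variance and the integral both vanish. By \eqref{eq:conf}, $\hat g$ then has constant curvature $\omega^{2/d}$. Having unit volume, it is a round sphere.

In that case $g$ has constant curvature also when $d=2$. Indeed, let $\hat P$ be the analogue of $P$ for $\hat g$. The difference $P-\hat P$ transforms as a quadratic differential, and it vanishes at each $x$ because $H^\circ(x)=0$. So $K$ is constant by \eqref{eq:PK}. In every dimension, $g$ and $\hat g$ are thus conformal round metrics. Conformal diffeomorphisms of a round sphere are M\"obius transformations, so $(M,g,\mu)$ is standard.

To prove \eqref{eq:goal} in case (ii), it therefore suffices to find a test function of the $f$-vector with $\sa>0$ and $\sfb>0$.

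\subsection{Positivity in dimension \texorpdfstring{$d\ge3$}{at least three}}

Take $\phi=f_0$. We find $\sa$ and $\sfb$ from two examples, noting that $\delta^2/n=O(\delta^5)$. Put $s=d+4/d$ and $c_d=\Phi_\infty\Gamma(s)/(\Gamma(d)\kappa_d^{4/d})$. For the uniform distribution on the sphere, comparing Lemma~\ref{lem:second} with \eqref{eq:exact} and \eqref{eq:G} gives
\[
\sa=c_d\,\frac{(d-1)(d-2)(d^2+3d-2)}{2d^3(d+2)^2(d+4)}>0.
\]

Next take the flat torus $\R^d/\mathbb Z^d$ with $p=1+\eps q$, where $q(z)=\sqrt2\cos(2\pi z_1)$. Here $H=\eps\nabla^2q+O(\eps^2)$. So the coefficient of $\delta^4$ in Lemma~\ref{lem:second} is $(2\pi)^4(\sa+\frac{d-1}d\sfb)\eps^2+O(\eps^3)$.

We compute this coefficient a second time. Let $Y_0,\ldots,Y_d\in\Sp^{d-1}$ have joint density proportional to the volume of their convex hull. Put $t=\kappa_dr^d$ and $\varphi(t)=(1-t)^{n-d}$, and fix a small $t_0>0$. Parametrising $d+1$ points by their circumsphere \cite[Theorem 7.3.1]{SW} gives, up to a negligible error,
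\[
\Phi_n=\Phi_\infty\,d\binom nd\int_0^{t_0}t^{d-1}\int_M\E\Big[\prod_{i=0}^dp(y+rY_i)\Big]\varphi\big(\mu(y+B_r)\big)\,\dd y\,\dd t .
\]
The constant in front is fixed by the case $\eps=0$. The Laplace expansion of the right side is uniform in small complex $\eps$, so we may compare the coefficients of $\eps^2\delta^4$.

Let $j_k(r)$ be the mean of $\cos(2\pi ru_1)$ over $u\in\Sp^{k-1}$, so that
\[
j_k(r)=1-\frac{(2\pi r)^2}{2k}+\frac{(2\pi r)^4}{8k(k+2)}-\cdots.
\]
The means of $q$ over the sphere and the ball of radius $r$ about $y$ are $j_d(r)q(y)$ and $j_{d+2}(r)q(y)$. Hence the coefficient of $\eps^2$ in the integral over $M$ is
\[
\tbinom{d+1}2\,\E j_d(r|Y_0-Y_1|)\,\varphi(t)+(d+1)j_d(r)j_{d+2}(r)\,t\varphi'(t)+\tfrac12j_{d+2}(r)^2\,t^2\varphi''(t).
\]
Taking the terms in $r^4$ and integrating by parts in $t$, we obtain
\begin{equation}\label{eq:torus}
\frac{\sa+\frac{d-1}d\sfb}{c_d}=\frac{(d+1)\,\E|Y_0-Y_1|^4}{16(d+2)}-\frac{s(d+1)(d+3)}{2d(d+2)(d+4)}+\frac{s(s+1)(d+3)}{4(d+2)^2(d+4)}.
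\end{equation}

For the remaining moment we use a result of Miles \cite{MilesIso}. It says that $d+1$ independent uniform points on $\Sp^d$ are, in distribution, congruent to $\sqrt B\,Y_0,\ldots,\sqrt B\,Y_d$, where $B$ is independent of the $Y_i$ and has the ${\rm Beta}(d^2/2,1/2)$ distribution. The Euclidean distance of two such points has fourth moment $4(d+2)/(d+1)$. Hence
\[
\E|Y_0-Y_1|^4=\frac{4(d+2)}{d+1}\cdot\frac{(d^2+1)(d^2+3)}{d^2(d^2+2)}.
\]
Inserting this and the value of $\sa$ into \eqref{eq:torus} gives
\[
\sfb=c_d\,\frac{(d-2)(d+1)(d^2+4)}{4d^2(d+2)(d+4)(d^2+2)}>0 .
\]
This proves Theorem~\ref{thm:rigid} for $d\ge3$.

\subsection{Positivity in dimension two}\label{sec:two}

In the plane, Euler's relation makes the mean useless. We take $\phi=\bm1\{f_1=m\}$ with $m$ large. Let $\PP_m$ and $\E_m$ refer to $\sZ_2$ conditioned to have $m$ sides.

Write $u(\theta)=(\cos\theta,\sin\theta)$. Let $r_iu(\theta_i)$ be the neighbours of the origin in cyclic order, with gaps $\xi_i=\theta_{i+1}-\theta_i\in(0,\pi)$. Let $h$ be the support function of $2\sZ_2$, let $\ell_i$ be its side lengths and $s$ its Steiner point, and put $\lambda=\sum_i\ell_i\bm\delta_{\theta_i}=h+h''$. Then $h(\theta_i)=r_i$, the flower has radial function $h$, and
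\begin{equation}\label{eq:h}
h=\ip su+k*\lambda,\qquad k(t)=\frac{(\pi-t)\sin t}{2\pi}\quad(0\le t\le2\pi).
\end{equation}
The law $\PP_m$ is proportional to $e^{-|F|}\prod_ir_i\,\dd r_i\,\dd\theta_i$ on the set where all $\ell_i>0$ and $h>0$. Building the polygon side by side from one vertex is a triangular change of variables. It turns this measure into
\begin{equation}\label{eq:law}
\bm1\{h>0\}\,e^{-|F|}\prod_{i=1}^m(r_i\sin\xi_i)\;\bm\delta_0\Big(\sum_i\ell_iu(\theta_i)\Big)\,\dd\ell\,\dd\theta\,\dd s .
\end{equation}
By homogeneity, $|F|=\frac12\int h^2$ has the ${\rm Gamma}(m)$ distribution and is independent of the shape. Put
\[
\cE=\frac{\int h'^2}{\int h^2}=1-\frac{\sum_ir_i\ell_i}{2|F|}.
\]

\begin{lemma}\label{lem:circle}
For every $\eps>0$, $\PP_m[\cE\ge\eps]$ decays exponentially in $m$. The empirical distribution of the $\theta_i$ converges in probability to the uniform one.
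\end{lemma}

\begin{proof}
The law of the shape is unchanged if $e^{-|F|}$ in \eqref{eq:law} is replaced by $\bm1\{|F|\le\pi\}$. We estimate the resulting measure in terms of $A_m=(2\pi)^{3m}/(m!(2m)!)$.

For a lower bound fix a small $\eps>0$. Let the $\xi_i/2\pi$ be Dirichlet$(2,\ldots,2)$ distributed. Independently, let the $\ell_i$ with $i\notin\{\lfloor m/3\rfloor,\lfloor2m/3\rfloor,m\}$ be uniform on the simplex where their sum is at most $2\pi(1-\eps)$. By the law of large numbers, their contribution to $\lambda$ tends to $(1-\eps)\dd\theta$ in probability. Also, the three omitted directions become equally spaced, and $\prod_i(\sin\xi_i)/\xi_i\to1$.

Take $\ell_m\in[\eps^2,2\eps^2]$ and $|s|\le\eps^2$. With probability tending to one, the closing condition then determines the two remaining lengths as positive numbers of order $\eps^2$, and \eqref{eq:h} gives $1-2\eps\le h\le1$. So the total mass is at least $c(\eps)m^{-C}(1-2\eps)^{2m}A_m$. As $\eps$ is arbitrary, it is at least $e^{-o(m)}A_m$.

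For an upper bound fix $\eps\in[0,\frac12]$ and $\eps'>0$. The positive support functions with $|F|\le\pi$ are uniformly bounded and uniformly Lipschitz. So there are finitely many positive continuous functions $\bar h$ such that each $h$ satisfies $h\le\bar h\le h+\eps'$ for one of them. Since $\sum_i\ell_i=\int h\le2\pi$, the condition $\cE\ge\eps$ implies $\sum_i\bar h(\theta_i)\ell_i\le2\pi(1-\eps+\eps')$.

The Dirac factor eliminates $\ell_{m-1},\ell_m$ and cancels $\sin\xi_{m-1}$. We bound $r_i$ by $\bar h(\theta_i)$ and $\sin\xi_i$ by $\xi_i$, and integrate. For any set $\mathcal A$ of angle vectors, the mass of $\{\cE\ge\eps,\ \theta\in\mathcal A\}$ is then at most
\[
C(\eps')\,m^C(1-\eps+\eps')^mA_m\,{\rm Dir}(\mathcal A).
\]
Under ${\rm Dir}$ the normalised gaps are Dirichlet distributed, with one parameter $1$ and all others $2$. Taking $\eps'=\eps/2$ proves the first claim. Under ${\rm Dir}$, a fixed deviation from equidistribution is exponentially unlikely. Taking $\eps=0$ and $\eps'$ small proves the second claim.
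\end{proof}

Put $\varrho=(|F|/\pi)^{1/2}$. By Lemma~\ref{lem:circle}, in probability,
\begin{equation}\label{eq:limits}
\pi\varrho^2/m\to1,\qquad h/\varrho\to1\text{ uniformly},\qquad s/\varrho\to0,\qquad \lambda/\varrho\to\dd\theta\text{ weakly}.
\end{equation}
Also $h\le C\varrho$ always. Hence $S(|z|^2)/m^2\to1/(2\pi)$ in probability, whereas $\sum_ir_i^4$ and $\int_F|z|^4$ have means $O(m^3)$. By \eqref{eq:ab}, $\sa>0$ for large $m$.

Likewise $\E_m\int_F(\re z^2)^2\sim m^3/(6\pi^2)$. Since $3/16>1/6$, we obtain $\sfb>0$ for large $m$ from the following lemma.

\begin{lemma}
The variable $S=S(\re z^2)=\sum_ir_i^2\cos2\theta_i-\frac14\int h^4\cos2\theta\,\dd\theta$ satisfies
\[
\liminf_{m\to\infty}\,m^{-3}\,\E_mS^2\ge\frac3{16\pi^2}.
\]
\end{lemma}

\begin{proof}
We argue as for the Cram\'er--Rao inequality, with two vector fields $\V_1,\V_2$ on the space of $m$-gons. Let $\Xi_j$ be minus the divergence of $\V_j$ with respect to $\PP_m$. Put
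\[
\varphi(\theta)=-\sin2\theta,\qquad \Sigma=\sum_i\cos2\theta_i,\qquad \Sigma'=\frac12\int h^2\cos2\theta\,\dd\theta .
\]
We work on $\{\cE<\eps_0\}$ for a small fixed $\eps_0$. Asymptotic relations between random variables are meant in probability.

The first field is
\[
\V_1\theta_i=\varphi(\theta_i),\qquad \V_1\ell_i=\ell_i\big(\varphi'(\theta_i)+\ip b{u(\theta_i)}\big),\qquad \V_1s=0.
\]
Here $b\in\R^2$ solves $\int((\varphi u)'+\ip bu u)\,\dd\lambda=0$, so that $\V_1$ preserves $\sum_i\ell_iu(\theta_i)$. The vector $b$ is a smooth, scale-invariant function of the Fourier coefficients of $\lambda$ of order at most three. We have $\cot\xi_i\,(\sin2\theta_{i+1}-\sin2\theta_i)=\cos2\theta_i+\cos2\theta_{i+1}$. So in \eqref{eq:law} each of $\dd\theta$, $\dd\ell$ and $\prod_i\sin\xi_i$ contributes $2\Sigma$, and
\[
\Xi_1=6\Sigma-\sum_i\ip b{u(\theta_i)}-\sum_i\ell_i\ip{\partial_{\ell_i}b}{u(\theta_i)}-\sum_i\frac{\V_1r_i}{r_i}+\V_1|F| .
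\]

We claim that $\V_1(\Xi_1-6\Sigma)=o(m)$. For a smooth function $w$,
\begin{equation}\label{eq:V1}
\V_1\int w\,\dd\lambda=\int\big((\varphi w)'+\ip bu w\big)\,\dd\lambda .
\end{equation}
Both $b$ and the right side vanish when $\lambda$ is uniform, so $b\to0$ and $\V_1b\to0$. The second sum in $\Xi_1$ is again a smooth, scale-invariant function of finitely many Fourier coefficients, so its derivative is bounded.

To differentiate $r_i=h(\theta_i)$ we use \eqref{eq:h}. Apart from terms containing $s$, $b$ or $\V_1b$, the field $\V_1$ acts on the kernel $k(\theta-t)$ by the operator
\[
\mathcal Dk=\varphi(\theta)\partial_\theta k+\partial_t(\varphi(t)k).
\]
Its first-order part is tangent to the diagonal, so $\mathcal Dk$ and $\mathcal D^2k$ are continuous. Their integrals in $t$ vanish, because $\int k=1$. By \eqref{eq:limits}, $\V_1r_i$ and $\V_1^2r_i$ are therefore $o(\varrho)$, uniformly in $i$. In the same way, applying \eqref{eq:V1} in both variables of
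\[
|F|=\frac\pi2|s|^2+\frac12\iint(k*k)(\theta-t)\,\lambda(\dd\theta)\lambda(\dd t),
\]
whose kernel is $C^2$, gives $\V_1^2|F|=o(m)$. This proves the claim. By \eqref{eq:V1} we also have $\V_1h=o(\varrho)$ in $L^1$. Since $\V_1\Sigma=2\sum_i\sin^22\theta_i\sim m$, we conclude that
\[
\V_1\Xi_1\sim6m,\qquad \V_1\Sigma'=o(m),\qquad \V_1S\sim m^2/\pi .
\]

The second field generates the action of the linear maps ${\rm diag}(e^{-t},e^t)$ on the polygon:
\[
\V_2\theta_i=-\sin2\theta_i,\qquad \V_2r_i=-r_i\cos2\theta_i,\qquad \V_2h=-h\cos2\theta+h'\sin2\theta .
\]
Here $\V_2|F|=-4\Sigma'$, and the form $e^{-|F|}\prod_ir_i\,\dd r_i\,\dd\theta_i$ of the law gives $\Xi_2=4(\Sigma-\Sigma')$. By Lemma~\ref{lem:circle} and \eqref{eq:limits}, $\V_2\Sigma\sim m$ and $\V_2\Sigma'\sim-m$. Altogether,
\[
\V_1\Xi_2\sim4m,\qquad \V_2\Xi_2\sim8m,\qquad \V_2S\sim m^2/\pi .
\]

Let $\chi\in[0,1]$ be a smooth function of $\cE$ that equals $1$ near $0$ and is supported in $[0,\eps_0)$. On its support, $\V_j\chi$ is bounded. There $\Xi_j$ and the three derivatives of the $\Xi_j$ above are $O(m+\varrho^2)$, while $S$ and $\V_jS$ are $O(m\varrho^2+\varrho^4)$. So the asymptotic relations persist for expectations weighted by $\chi$.

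Both flows preserve the conditions $\ell_i>0$ and $\xi_i>0$. Integration by parts therefore has no boundary terms, and
\[
\E_m[\chi\,\Xi_jQ]=\E_m[\chi\V_jQ]+\E_m[Q\V_j\chi]
\]
for the functions $Q$ considered above. The last term is exponentially small by Lemma~\ref{lem:circle}. For $\Xi=2\Xi_1+\Xi_2$ we get
\[
\E_m[\chi\,\Xi^2]\sim(4\cdot6+4\cdot4+8)m=48m,\qquad \E_m[\chi\,\Xi S]\sim3m^2/\pi .
\]
The Cauchy--Schwarz inequality now gives $\E_mS^2\ge(1+o(1))\,9m^3/(48\pi^2)$.
\end{proof}

This completes the proof of Theorem~\ref{thm:rigid}. \qed

\end{document}
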